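\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C^\infty_c}
\newtheorem{nr}{\hspace*{-.3em}}[section]
\newenvironment{stm}[1]{\begin{nr}\normalfont{\bfseries #1.}\ \slshape}{\end{nr}}
\newenvironment{txt}[1]{\begin{nr}\normalfont{\bfseries #1.}\ }{\end{nr}}
\newenvironment{pf}{\noindent{\em Proof.}\ }{~\hfill$\triangleleft$\par\medskip}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}
\title{A Direct Proof of the Continuity of the Tangent Groupoid Field for Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.} Aastrup, Nest and Schrohe proved that the $C^*$-algebra of the tangent semi-groupoid of a manifold with boundary is a continuous field over $[0,1]$. We give a short proof of their theorem, based on rescaling, the Schur test and a finite partition of unity. It needs neither amenability nor the ideal structure of the symbol algebra.

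The norm formula with Green terms and the asymptotic multiplicativity of truncated operators are obtained as consequences.

{\bf Math.\ Subject Classification} 58J32, 58H05, 46L05, 47B35.

}
\tableofcontents

\section*{Introduction}
For $f\in\Cc(T\R^n)$, the operator $\rho_\hbar(f)$ with kernel $\hbar^{-n}f(x,(x-y)/\hbar)$ moves supports by a distance of order $\hbar$. On this scale $f$ hardly depends on its first argument. In the semi-classical limit, $\rho_\hbar(f)$ therefore behaves near each point $m$ like the operator $\sigma_m(f)$ of convolution with $f(m,\cdot)$, and one has the well-known formula
\begin{equation}\label{classical}
\lim_{\hbar\to0}\|\rho_\hbar(f)\|=\sup_m\|\sigma_m(f)\|.
\end{equation}
Connes' tangent groupoid \cite[Section II.5]{Connes} turns this into the continuity of a field of $C^*$-algebras, which is usually derived from the theory of amenable groupoids \cite{AR}, see Landsman and Ramazan \cite{LR}.

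For a manifold $X$ with boundary, Aastrup, Nest and Schrohe \cite{ANS} introduced a semi-groupoid $\cT^-X$ and an algebra $C^*_r(\cT^-X)$. Their main result, \cite[Theorem 2.17]{ANS}, says that this algebra is again a continuous field. Its fiber in $\hbar>0$ consists of the compact operators. Its fiber in $0$ is a noncommutative symbol algebra, acting by convolutions over the interior and by half-space convolutions over the boundary. The theorem is the basis of their index theorem for boundary value problems \cite{ANS2}. A version for Lie manifolds is due to Bohlen \cite{Bohlen}.

The difficulty is that a product of truncated operators is no longer a truncated operator. In \cite{ANS} the resulting Green terms are computed and are placed in the symbol algebra by means of Toeplitz theory. Upper semi-continuity is then obtained from amenability, two short exact sequences and the five lemma, first on a half-space and then, after a study of changes of the metric, in general. Lower semi-continuity takes two further arguments, one for the interior and one for the boundary.

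In this paper we show that one does not have to know what the products look like. It is enough to keep track of one property of a kernel $k$: when magnified by the factor $1/\hbar$ around a point $m\in X$, it approaches the kernel of an operator $\sigma_m(k)$ which does not depend on $\hbar$. This property passes to products by a change of variables, and it implies that the operators $\pi_\hbar(k)$ defined by $k$ satisfy
\begin{equation}\label{limit}
\lim_{\hbar\to0}\|\pi_\hbar(k)\|=\sup_{m\in X}\|\sigma_m(k)\|.
\end{equation}
Indeed, magnification is unitary, so near $m$ the norm of $\pi_\hbar(k)$ is almost that of $\sigma_m(k)$. This gives the lower bound at once, and the upper bound after a partition of unity. Since a half-space is invariant under dilations, just as a vector space is, boundary points need no separate treatment.

The ideas behind this are classical. Freezing coefficients and comparing with convolutions on cones is the local method of Simonenko \cite{Sim}, which Kozak adapted to families of truncations. The closest results of the type \eqref{limit} known to us concern norms of inverses of convolution operators on expanding intervals and polyhedra, see B\"ottcher \cite{Boe} and Maksimenko \cite{Mak}. A related formula for band-dominated operators is in Hagger, Lindner and Seidel \cite{HLS}. The quadratic partition of unity is borrowed from the IMS localization formula \cite[Section 3.1]{CFKS}. Our lower bound is a pointwise variant of the compression and normal dilation used in \cite[Lemma 2.26]{ANS}. What we add is the observation that these ideas, applied to a suitable algebra of kernels, prove the whole theorem. No result of the papers just mentioned is used.

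Section 1 contains the definitions and the statement of the theorem, and Section 2 its complete proof. In Section 3, on which the proof does not depend, we recover the statements of \cite{ANS} about Green terms.

{\em Remark on the notation.} We keep the symbols $\pi_\hbar$, $\pi_0$, $\pi_0^\partial$ and $\varphi_\hbar$ of \cite{ANS}, and quote that paper by the numbering of its arXiv version. The letter $\sigma$ is reserved for operators on a single tangent space or half-space. We put $\R_+=[0,\infty[$.

\section{The Tangent Semi-groupoid}
\subsection*{Groupoids and Semi-groupoids}
Let $X$ be a smooth $n$-dimensional manifold with boundary $\partial X$ and interior $X^\circ$. It need not be compact. We regard it as a closed subset of a boundaryless Riemannian $n$-manifold $\widetilde X$, for instance its double. Integrals are taken with respect to the Riemannian measures, and $d$ is the minimum of $1$ and the Riemannian distance.

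\begin{txt}{The tangent groupoid}\label{tg}
For a boundaryless Riemannian manifold $M$, the set $\cT M=TM\cup(M\times M\times\,]0,1])$ has a smooth structure given near $TM$ by the parametrization which sends $(m,v,\hbar)$ to $(m,\exp_m(-\hbar v),\hbar)$ for $\hbar>0$ and to $(m,v)$ for $\hbar=0$. We need two consequences of this definition.
\begin{itemize}
\item[(a)] The maps sending $(x,y,\hbar)$ to $x$, $y$ and $d(x,y)/\hbar$ extend continuously to $\cT M$, with values $m$, $m$ and $|v|$ at $(m,v)$.
\item[(b)] If $\hbar_i\to0$, $x_i\to m$, $y_i\to m$, and $(x_i-y_i)/\hbar_i\to u$ in some local coordinates, then $(x_i,y_i,\hbar_i)\to(m,u)$.
\end{itemize}
The second holds because $-\exp_x^{-1}(y)=x-y+O(|x-y|^2)$ in any coordinates.
\end{txt}

\begin{txt}{Definition}
Let $T^+_mX$ be $T_mX$ if $m\in X^\circ$, and the closed half-space of inward pointing vectors if $m\in\partial X$. Put $T^-_mX=-T^+_mX$ and $T^\pm X=\bigcup_mT^\pm_mX$. The tangent semi-groupoid is
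$$\cT^-X=T^-X\cup(X\times X\times\,]0,1])\subseteq\cT\widetilde X,$$
and $\Cc(\cT^-X)$ consists of the restrictions of the functions in $\Cc(\cT\widetilde X)$. By $\Cc(T^-X)$ we mean the functions in $\Cc(TX)$ with support in $T^-X$.
\end{txt}

In \cite{ANS}, $T^-X$ is defined by means of geodesics and may omit some vectors tangent to $\partial X$. This makes no difference below. As $TX^\circ$ is dense in $TX$, the values of $F\in\Cc(\cT^-X)$ at $\hbar=0$ determine a function $F_0\in\Cc(TX)$. Every function in $\Cc(TX)$ arises in this way.

\subsection*{The Associated C*-algebras}
For $0<\hbar\le1$ and a function $k$ on $X\times X\times\,]0,1]$, and for $m\in X$ and $f\in\Cc(TX)$, let
\begin{align}
\pi_\hbar(k)\xi(x)&=\hbar^{-n}\int_Xk(x,y,\hbar)\xi(y)\,dy,&&\xi\in L^2(X),\\
\sigma_m(f)\xi(v)&=\int_{T^+_mX}f(m,v-w)\xi(w)\,dw,&&\xi\in L^2(T^+_mX).\label{sigma}
\end{align}
The operators $\pi_0(f)$ on $L^2(TX^\circ)$ and $\pi_0^\partial(f)$ on $L^2(T^+X|_{\partial X})$ act by $\sigma_m(f)$ in the fiber over $m$. At the boundary one thus integrates over the inward half-space, as in \cite[(2.10)]{ANS} and \cite{ANS2}.

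\begin{txt}{Definition}
$C^*_r(T^-X)$ is the $C^*$-algebra generated by the operators $\pi_0(f)\oplus\pi_0^\partial(f)$ with $f\in\Cc(T^-X)$. For $F\in\Cc(\cT^-X)$ put
$$\varphi_\hbar(F)=\pi_\hbar(F)\quad(\hbar>0),\qquad\varphi_0(F)=\pi_0(F_0)\oplus\pi_0^\partial(F_0).$$
$C^*_r(\cT^-X)$ is the $C^*$-algebra generated by the families $(\varphi_\hbar(F))_{0\le\hbar\le1}$, with pointwise operations and the supremum norm. We write $\varphi_\hbar$ also for evaluation at $\hbar$ on this algebra.
\end{txt}

These families are bounded, by \eqref{bound} and Lemma \ref{gen} below. The result of Aastrup, Nest and Schrohe is the following.

\begin{stm}{Theorem}\label{main}
$A=C^*_r(\cT^-X)$ is a continuous field of $C^*$-algebras over $[0,1]$ with fibers
$$\varphi_\hbar(A)=\cK(L^2(X))\quad(\hbar>0),\qquad\varphi_0(A)=C^*_r(T^-X).$$
That is, for every $a\in A$ the function $\hbar\mapsto\|\varphi_\hbar(a)\|$ is continuous with supremum $\|a\|$, and $C([0,1])$ acts on $A$ so that $\varphi_\hbar(\psi a)=\psi(\hbar)\varphi_\hbar(a)$.
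\end{stm}

\section{Continuity of the Field}
\subsection*{Kernels with Local Models}
We use the Schur test in its simplest form. Suppose that a kernel $t(x,y)$ is bounded by $c$, and that all the sets $\{y:t(x,y)\ne0\}$ and $\{x:t(x,y)\ne0\}$ have measure at most $\mu$. Then its integral operator $T$ satisfies
\begin{equation}\label{schur}
\|T\|\le c\mu.
\end{equation}
To see this, integrate the Cauchy--Schwarz estimate $|T\xi(x)|^2\le c^2\mu\int_{t(x,y)\ne0}|\xi(y)|^2dy$ over $x$.

\begin{txt}{Magnification}\label{charts}
Given $m\in X$, let $B(r)=\{v\in T^+_mX:|v|<r\}$. Fix a diffeomorphism $\gamma$ from some $B(r_0)$ onto an open neighborhood of $m$ in $X$, with $\gamma(0)=m$ and $d\gamma(0)={\rm id}$. Any chart of $X$ centered at $m$ yields one after a linear change of coordinates. We write $V(r)=\gamma(B(r))$ for $r\le r_0$. The measure of $X$ pulls back to $j(v)\,dv$, where $j$ is continuous and positive with $j(0)=1$. After shrinking $r_0$ we have
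\begin{equation}\label{lip}
|v-w|\le2\,d(\gamma(v),\gamma(w)),\qquad v,w\in B(r_0).
\end{equation}
The magnification at $m$ of a function $k$ on $X\times X\times\,]0,1]$ is
$$k_{m,\hbar}(v,w)=k(\gamma(\hbar v),\gamma(\hbar w),\hbar),\qquad v,w\in B(r_0/\hbar).$$
By $o(1)$ we denote a quantity which tends to zero as $(r,\hbar)\to(0,0)$, uniformly in $v,w\in B(r/\hbar)$. Here $r$ and $\hbar$ are independent of each other. No uniformity in $m$ is required.
\end{txt}

\begin{txt}{Definition}\label{adm}
A bounded continuous function $k$ on $X\times X\times\,]0,1]$ is an {\em admissible kernel} if
\begin{enumerate}
\item there are a compact set $C\subseteq X$ and $R>0$ such that $k(x,y,\hbar)=0$ unless $x,y\in C$ and $d(x,y)\le R\hbar$;
\item for each $m\in X$ there is a function $k_m$ on $T^+_mX\times T^+_mX$, the {\em local model} at $m$, with
$$k_{m,\hbar}(v,w)=k_m(v,w)+o(1).$$
\end{enumerate}
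\end{txt}

For $x\in C$, the set $\{y\in C:d(x,y)\le R\hbar\}$ has measure at most $c\hbar^n$, where $c$ depends only on $C$ and $R$. Hence (i) and \eqref{schur} give
\begin{equation}\label{bound}
\|\pi_\hbar(k)\|\le c\,\sup_{x,y}|k(x,y,\hbar)|.
\end{equation}
Taking $r=\sqrt\hbar$ in (ii), we see that $k_m$ is the locally uniform limit of $k_{m,\hbar}$. It is therefore unique, bounded and continuous. By \eqref{lip}, $k_{m,\hbar}$ vanishes for $|v-w|>2R$, and so does $k_m$. Thus $k_m$ is the kernel of a bounded operator on $L^2(T^+_mX)$, which we call $\sigma_m(k)$.

\begin{stm}{Lemma}\label{gen}
Every $F\in\Cc(\cT^-X)$ is admissible, with $F_m(v,w)=F_0(m,v-w)$. Thus $\sigma_m(F)$ is the operator $\sigma_m(F_0)$ of \eqref{sigma}.
\end{stm}

\begin{pf}
Extend $F$ to a function in $\Cc(\cT\widetilde X)$. The three maps in \ref{tg}(a) send its support to compact sets. This gives (i), with an $R$ such that $F_0(m,u)=0$ for $|u|>R$.

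If (ii) failed, there would be $\hbar_i\to0$ and $v_i,w_i\in T^+_mX$ with $\hbar_iv_i\to0$ and $\hbar_iw_i\to0$ such that
$$F(\gamma(\hbar_iv_i),\gamma(\hbar_iw_i),\hbar_i)-F_0(m,v_i-w_i)$$
stays away from zero. Both terms vanish if $|v_i-w_i|>2R$, so along a subsequence $v_i-w_i$ converges to some $u$. By \ref{tg}(b), both terms then tend to $F_0(m,u)$, a contradiction.
\end{pf}

\begin{stm}{Lemma}\label{alg}
The admissible kernels form a $*$-algebra under
$$(k\circ q)(x,y,\hbar)=\hbar^{-n}\int_Xk(x,z,\hbar)q(z,y,\hbar)\,dz,\qquad k^*(x,y,\hbar)=\overline{k(y,x,\hbar)}.$$
The maps $\pi_\hbar$, $\hbar>0$, and $\sigma_m$, $m\in X$, are $*$-homomorphisms.
\end{stm}

\begin{pf}
Sums and adjoints are clear. Let $k$ and $q$ satisfy (i) with the same $C$ and $R$. Then $k\circ q$ is continuous, is bounded by $c\sup|k|\sup|q|$, and satisfies (i) with $C$ and $2R$. By Fubini's theorem, $\pi_\hbar(k\circ q)=\pi_\hbar(k)\pi_\hbar(q)$.

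For small $r$ and $\hbar$, all points of $X$ within distance $R\hbar$ of $V(r)$ lie in $V(r_0)$. We may then substitute $z=\gamma(\hbar u)$ and obtain, for $v,w\in B(r/\hbar)$,
$$(k\circ q)_{m,\hbar}(v,w)=\int_{u\in T^+_mX,\ |u-v|\le2R}k_{m,\hbar}(v,u)\,q_{m,\hbar}(u,w)\,j(\hbar u)\,du.$$
Here $u,v,w\in B(r'/\hbar)$, where $r'=r+2R\hbar\to0$. So the integrand is $k_m(v,u)q_m(u,w)+o(1)$, uniformly in $u$. The domain of integration has bounded measure, whence
$$(k\circ q)_{m,\hbar}(v,w)=\int_{T^+_mX}k_m(v,u)q_m(u,w)\,du+o(1).$$
This proves (ii) and the identity $\sigma_m(k\circ q)=\sigma_m(k)\sigma_m(q)$.
\end{pf}

For an operator $T$ on an $L^2$-space and a measurable set $V$ we write $\|T\|_V=\|1_VT1_V\|$. Both halves of \eqref{limit} come from the following comparison.

\begin{stm}{Lemma}\label{comp}
For admissible $k$ and $m\in X$ we have
$\|\pi_\hbar(k)\|_{V(r)}=\|\sigma_m(k)\|_{B(r/\hbar)}+o(1)$.
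\end{stm}

\begin{pf}
The formula $U\xi(v)=\hbar^{n/2}j(\hbar v)^{1/2}\xi(\gamma(\hbar v))$ defines a unitary from $L^2(V(r))$ onto $L^2(B(r/\hbar))$. It transforms the compression of $\pi_\hbar(k)$ into the operator with kernel
$$j(\hbar v)^{1/2}\,k_{m,\hbar}(v,w)\,j(\hbar w)^{1/2}=k_m(v,w)+o(1).$$
The error term vanishes for $|v-w|>2R$. By \eqref{schur}, it defines an operator of norm $o(1)$.
\end{pf}

\subsection*{Upper Semi-continuity}
\begin{stm}{Proposition}\label{upper}
For admissible $k$ we have $\limsup_{\hbar\to0}\|\pi_\hbar(k)\|\le\sup_m\|\sigma_m(k)\|$.
\end{stm}

\begin{pf}
Let $S>\sup_m\|\sigma_m(k)\|$. By Lemma \ref{comp}, each point has an open neighborhood $V$, independent of $\hbar$, such that $\|\pi_\hbar(k)\|_V\le S$ for all small $\hbar$. Cover $C$ by finitely many of these, $V_1,\ldots,V_N$. Taking square roots of a partition of unity, we find continuous $\chi_i\ge0$ supported in $V_i$ with $\sum\chi_i^2\le1$, and with equality on $C$. For small $\hbar$ and $\xi,\eta\in L^2(X)$,
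$$\Big|\sum_i\langle\pi_\hbar(k)\chi_i\xi,\chi_i\eta\rangle\Big|\le S\sum_i\|\chi_i\xi\|\,\|\chi_i\eta\|\le S\|\xi\|\,\|\eta\|.$$
Hence $\|\sum\chi_i\pi_\hbar(k)\chi_i\|\le S$. On the other hand,
$$\pi_\hbar(k)-\sum_i\chi_i\pi_\hbar(k)\chi_i=\pi_\hbar(ek),\qquad e(x,y)=1-\sum_i\chi_i(x)\chi_i(y).$$
On $C\times C$ the function $e$ is uniformly continuous and vanishes on the diagonal. By (i), $ek$ tends to zero uniformly as $\hbar\to0$. So $\|\pi_\hbar(ek)\|\to0$ by \eqref{bound}.
\end{pf}

\subsection*{Lower Semi-continuity}
\begin{stm}{Proposition}\label{lower}
For admissible $k$ and $m\in X$ we have $\liminf_{\hbar\to0}\|\pi_\hbar(k)\|\ge\|\sigma_m(k)\|$.
\end{stm}

\begin{pf}
Take $r=\sqrt\hbar$ in Lemma \ref{comp}. The sets $B(1/\sqrt\hbar)$ exhaust $T^+_mX$, so
$\|\pi_\hbar(k)\|\ge\|\pi_\hbar(k)\|_{V(\sqrt\hbar)}\to\|\sigma_m(k)\|$.
\end{pf}

We have now established \eqref{limit} for all admissible kernels.

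\subsection*{Proof of Theorem \ref{main}}
{\em Continuity.} Uniform limits of continuous functions are continuous. We may therefore assume that $a$ is a polynomial, without constant term, in generators $F$ and their adjoints. Each $\pi_\hbar(F)$ is continuous in $\hbar\in\,]0,1]$ for the Hilbert--Schmidt norm, as its kernel is jointly continuous and supported in $C\times C$. Hence $\varphi_\hbar(a)$ is compact and norm continuous for $\hbar>0$.

Let $k$ be the same polynomial, evaluated in the algebra of admissible kernels. By Lemmas \ref{gen} and \ref{alg}, $\varphi_\hbar(a)=\pi_\hbar(k)$ for $\hbar>0$, and $\varphi_0(a)$ acts by $\sigma_m(k)$ in the fiber over $m$. So $\|\varphi_0(a)\|$ is the larger of the essential suprema of $\|\sigma_m(k)\|$ over $X^\circ$ and over $\partial X$.

These essential suprema are suprema. Indeed, use local orthonormal frames, whose last vector over $\partial X$ is the inner normal. Then $\sigma_m(F)$ is norm continuous in $m$ on each of the sets $X^\circ$ and $\partial X$, by \eqref{schur}, and hence so is $\sigma_m(k)$. Now \eqref{limit} gives
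$$\|\varphi_0(a)\|=\sup_{m\in X}\|\sigma_m(k)\|=\lim_{\hbar\to0}\|\varphi_\hbar(a)\|.$$

{\em Norm and module structure.} The norm of $A$ is the supremum norm by definition. Multiplication by a polynomial in $\hbar$ maps generators to generators, hence $A$ into $A$. By the Weierstrass theorem, multiplication by any $\psi\in C([0,1])$ maps $A$ into $A$.

{\em The fibers.} Being the range of a $*$-homomorphism, $\varphi_\hbar(A)$ is closed. It is thus the $C^*$-algebra generated by the $\varphi_\hbar(F)$. For $\hbar>0$, the generators
\begin{equation}\label{tensor}
F(x,y,\hbar)=\psi(\hbar)t(x,y),\qquad\psi\in\Cc(]0,1]),\quad t\in\Cc(\widetilde X\times\widetilde X),
\end{equation}
give a dense set of Hilbert--Schmidt operators. So $\varphi_\hbar(A)=\cK(L^2(X))$.

The algebra $\varphi_0(A)$ is generated by the $\pi_0(f)\oplus\pi_0^\partial(f)$ with $f\in\Cc(TX)$, so it contains $C^*_r(T^-X)$. For the converse inclusion we may assume, by a partition of unity, that $f$ is supported over a chart with values in $\{x_n\ge0\}$. Let $\theta:\R\to[0,1]$ be smooth, zero on $]-\infty,1]$ and one on $[2,\infty[$. Put $f_\pm=\theta(\pm v_n/\eps)f$. Then $f_-$ lies in $\Cc(T^-X)$. So does $\overline{f_+(m,-v)}$, whose operator is the adjoint of that of $f_+$. The remainder $f-f_+-f_-$ is bounded by $|f|$ and vanishes for $|v_n|>2\eps$. By \eqref{schur} its operator has norm $O(\eps)$. Thus $\pi_0(f)\oplus\pi_0^\partial(f)\in C^*_r(T^-X)$, and the theorem is proved.~\hfill$\triangleleft$

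\begin{txt}{Remark}
The proof of \eqref{limit} uses only that $X$ is modeled near each point on a cone. It holds without change on a manifold with corners, with $T^+_mX$ the inward tangent cone.
\end{txt}

\section{Green Terms and Asymptotic Multiplicativity}
We identify a neighborhood of $\partial X$ with $\partial X\times\R_+$, writing $x=(x',x_n)$, in such a way that $\partial/\partial x_n$ is the inner unit normal along $\partial X$. For $m\in\partial X$ we then have $T^+_mX=T_m\partial X\times\R_+$. At these points we choose the maps of \ref{charts} in the form $\gamma(v)=(\gamma'(v'),v_n)$.

\begin{txt}{Definition}
For $f\in\Cc(TX)$ let $\tilde f$ be any $F\in\Cc(\cT^-X)$ with $F_0=f$. For $K\in\Cc(T\partial X\times\R_+^2)$ choose any extension $G\in\Cc(\cT\partial X\times\R_+^2)$. The associated Green kernel is
$$\tilde K(x,y,\hbar)=G\big((x',y',\hbar),x_n/\hbar,y_n/\hbar\big),$$
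extended by zero outside the collar. Let $\pi_0^\partial(K)$ be the operator on $L^2(T^+X|_{\partial X})$ with kernel $K(m,v'-w',v_n,w_n)$ in the fiber over $m$.
\end{txt}

For small $\hbar$, the extensions in \cite[(2.13), (2.14)]{ANS} are of this form.

\begin{stm}{Lemma}\label{green}
$\tilde K$ is admissible. Its local model is zero for $m\in X^\circ$ and $K(m,v'-w',v_n,w_n)$ for $m\in\partial X$.
\end{stm}

\begin{pf}
Where $\tilde K\ne0$, the points $x',y'$ stay in a compact set, and $d(x',y')$, $x_n$, $y_n$ are $O(\hbar)$. This gives (i). It also shows that $\tilde K$ vanishes on a fixed neighborhood of $(m,m)$ if $m\in X^\circ$ and $\hbar$ is small. For $m\in\partial X$,
$$\tilde K_{m,\hbar}(v,w)=G\big((\gamma'(\hbar v'),\gamma'(\hbar w'),\hbar),v_n,w_n\big).$$
This function and the claimed model vanish unless $(v'-w',v_n,w_n)$ lies in a fixed compact set. The subsequence argument of Lemma \ref{gen}, with \ref{tg}(b) for $M=\partial X$, gives (ii).
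\end{pf}

For $f,g\in\Cc(TX)$ let $f*g$ be the fiberwise convolution. As in \cite{ANS}, define $l(f,g)\in\Cc(T\partial X\times\R_+^2)$ by
$$l(f,g)(m,v',s,t)=-\int_{u_n<0}f(m,v'-u',s-u_n)\,g(m,u',u_n-t)\,du.$$
An integral over $T^+_mX$ is the integral over $T_mX$ minus that over $\{u_n<0\}$. For $m\in\partial X$ this gives
\begin{equation}\label{leftover}
\int_{T^+_mX}f(m,v-u)g(m,u-w)\,du=(f*g)(m,v-w)+l(f,g)(m,v'-w',v_n,w_n).
\end{equation}
We can now read off the limit formulas of \cite[Theorem 2.4, Corollary 2.19, Proposition 2.22]{ANS}.

\begin{stm}{Theorem}
For $f,g\in\Cc(TX)$ and $K\in\Cc(T\partial X\times\R_+^2)$,
\begin{itemize}
\item[\rm(a)] $\lim_{\hbar\to0}\|\pi_\hbar(\tilde f)+\pi_\hbar(\tilde K)\|=\max\{\|\pi_0(f)\|,\|\pi_0^\partial(f)+\pi_0^\partial(K)\|\}$,
\item[\rm(b)] $\lim_{\hbar\to0}\|\pi_\hbar(\tilde f)\pi_\hbar(\tilde g)-\pi_\hbar(\widetilde{f*g})-\pi_\hbar(\widetilde{l(f,g)})\|=0$.
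\end{itemize}
\end{stm}

\begin{pf}
For (a) apply \eqref{limit} to $\tilde f+\tilde K$. The operators $\sigma_m(\tilde f+\tilde K)$ are again norm continuous on $X^\circ$ and on $\partial X$, so the supremum of their norms is the right hand side. For (b) apply \eqref{limit} to $\tilde f\circ\tilde g-\widetilde{f*g}-\widetilde{l(f,g)}$. All its local models vanish, by Lemma \ref{green} and \eqref{leftover}.
\end{pf}

In the half-space version of the theorem, \cite[Theorem 2.6]{ANS}, the Green kernels are included among the generators. This does not change the algebra, so that Theorem \ref{main} covers that version as well.

\begin{stm}{Proposition}
The family equal to $\pi_\hbar(\tilde K)$ for $\hbar>0$ and to $0\oplus\pi_0^\partial(K)$ for $\hbar=0$ belongs to $A=C^*_r(\cT^-X)$.
\end{stm}

\begin{pf}
Let $J$ be the closed space of operators $T$ on $L^2(T\partial X)\otimes L^2(\R_+)$ with $0\oplus T\in\varphi_0(A)$. By \eqref{leftover} it contains every $\pi_0^\partial(l(f,g))$. Choose $f$ and $g$ which over $\partial X$ equal $b_1(m,v')p_1(v_n)$ and $b_2(m,v')p_2(-v_n)$, with $b_i\in\Cc(T\partial X)$ and $p_i\in\Cc(\R)$. Then
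$$\pi_0^\partial(l(f,g))=-\lambda(b_1*b_2)\otimes H_{p_1}H_{p_2}.$$
Here $\lambda(b)$ is fiberwise convolution with $b$, and $H_p$ has the kernel $p(s+t)$, so that $\|H_p\|\le\|p\|_{L^1(\R_+)}$.

Let $p_1$ and $p_2$ tend in $L^1(\R_+)$ to $e^{-\alpha s}$ and $e^{-\beta s}$, where $\alpha,\beta>0$. Then $H_{p_1}H_{p_2}$ tends to the rank one operator with kernel $e^{-\alpha s-\beta t}/(\alpha+\beta)$. The exponentials span a dense subspace of $L^2(\R_+)$, since the Laplace transform is injective. Letting $b_2$ run through an approximate identity, we find $\lambda(b_1)\otimes\cK(L^2(\R_+))\subseteq J$. Now $K$ is a uniform limit of finite sums of products $b(m,v')c(s,t)$ supported in a fixed compact set. Hence $\pi_0^\partial(K)\in J$ by \eqref{schur}.

Choose $a\in A$ with $\varphi_0(a)=0\oplus\pi_0^\partial(K)$. By Lemma \ref{green}, the continuity step in the proof of Theorem \ref{main} remains valid when $\tilde K$ is added to the generators. So $\hbar\mapsto\pi_\hbar(\tilde K)-\varphi_\hbar(a)$ lies in $C_0(]0,1],\cK(L^2(X)))$. This space is contained in $A$, because the generators \eqref{tensor} span a dense subspace of it.
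\end{pf}

\begin{thebibliography}{99}
\bibitem{ANS} J.~Aastrup, R.~Nest and E.~Schrohe. A continuous field of $C^*$-algebras and the tangent groupoid for manifolds with boundary. {\em J.\ Funct.\ Anal.} 237 (2006), 482--506. arXiv:math/0507317.

\bibitem{ANS2} J.~Aastrup, R.~Nest and E.~Schrohe. Index theory for boundary value problems via continuous fields of $C^*$-algebras. {\em J.\ Funct.\ Anal.} 257 (2009), 2645--2692. arXiv:0812.0554.

\bibitem{AR} C.~Anantharaman-Delaroche and J.~Renault. {\em Amenable Groupoids}. Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

\bibitem{Bohlen} K.~Bohlen. Index formulae for mixed boundary conditions on manifolds with corners. arXiv:1704.00535.

\bibitem{Boe} A.~B\"ottcher. Pseudospectra and singular values of large convolution operators. {\em J.\ Integral Equations Appl.} 6 (1994), 267--301.

\bibitem{Connes} A.~Connes. {\em Noncommutative Geometry}. Academic Press, San Diego, 1994.

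\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon. {\em Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry}. Springer, Berlin, 1987.

\bibitem{HLS} R.~Hagger, M.~Lindner and M.~Seidel. Essential pseudospectra and essential norms of band-dominated operators. arXiv:1504.00540.

\bibitem{LR} N.~P.~Landsman and B.~Ramazan. Quantization of Poisson algebras associated to Lie algebroids. {\em Contemp.\ Math.} 282 (2001), 159--192. arXiv:math-ph/0001005.

\bibitem{Mak} E.~A.~Maksimenko. Convolution operators on expanding polyhedra: limits of the norms of inverse operators and pseudospectra. {\em Siberian Math.\ J.} 44 (2003), 1027--1038.

\bibitem{Sim} I.~B.~Simonenko. Operators of convolution type in cones. {\em Math.\ USSR-Sb.} 3 (1967), 279--293.
\end{thebibliography}
\end{document}
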